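# Characteristic currents of smooth bundle maps without atomicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a codimension condition on the degeneracy sets of a smooth bundle map $\alpha:E\to F$ under which its Harvey–Lawson characteristic currents exist, with locally integrable transgressions, in all ranks and all approximation modes. The map need not be atomic, or even geometrically atomic. For complex bundles the condition is sharp in every degree: where it fails, an arbitrarily small perturbation with the same Taylor series destroys the limit. This identifies the largest open set of maps on which the theory holds. We also prove the residue formula, with rectifiable degeneracy currents of locally finite mass, for all smooth maps outside a set of infinite codimension.

## 1. Introduction

The aim of this paper is to decide which smooth bundle maps have characteristic currents. Let $E$ and $F$ be real or complex bundles of ranks $m$ and $m'$, with metrics and connections, over an oriented $n$-manifold $X$. To a smooth map $\alpha:E\to F$ and an approximation mode, Harvey and Lawson [HL1] attach connections $\overrightarrow D_s$ on $F$ which become singular as $s\to0$. Their Chern–Weil theorem asserts, under a hypothesis on $\alpha$, that each invariant polynomial $\phi$ satisfies
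$$\phi(\Omega_F)-\lim_{s\to0}\phi(\overrightarrow\Omega_s)=dT,\qquad T\in L^1_{\rm loc},\tag1$$
and it expresses the limit by residues.

The original hypothesis was atomicity [HS]. It was later replaced by *geometric atomicity*, the finiteness of the volume swept out by the graphs of $t\alpha$ in a Grassmann bundle [HL2, HL3]. That condition holds for maps transversal to the rank strata and for real analytic maps. The residue formula of [HL2] covers the former, and the latter when the strata have the expected dimensions. Quillen's parallel question for superconnections [Q1] is treated under transversality in [C] and for holomorphic maps in [CGL].

Let $\Sigma_k=\{\operatorname{rank}\alpha\le k\}$, and let $c_k$ be its expected real codimension. In §3 we define an *effective codimension* $\operatorname{ec}_k(\alpha)$ from the size of the set where $\alpha$ nearly has rank $\le k$. The main result, Theorem A, is that (1) holds for all forms of degree $\le p$ as soon as
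$$\operatorname{ec}_k(\alpha)\ \ge\ \min(c_k,p)-1\qquad\text{for all }k.$$
Theorem D is the converse up to flat perturbation. Together they show, for complex bundles and even $p\le n$, that *these currents exist throughout an open set of maps if and only if no map in the set has a $\Sigma_k$ containing a submanifold of codimension $\min(c_k,p)-2$.* With $p=n+1$, the same test characterizes the open sets of geometrically atomic maps. Theorems B and C give the residue formula outside a set of infinite codimension.

Some perturbation is unavoidable in the converse, since (1) holds for $\alpha\equiv0$. Also, the converse produces a mode in which convergence fails. We do not claim failure in every prescribed mode.

The use of Taylor polynomials to reduce to semialgebraic sets is Yomdin's method [YC]. Bounding volume by counting points on planes is familiar from work on zero sets, for example [HHHN]. The additional point here is that any power saving in Hausdorff content improves to a finite volume bound one dimension lower.

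## 2. Two examples

Take trivial complex line bundles with trivial connections over $\mathbf R^2$, so that $\alpha$ is a function $a$. In the mode $\chi$ (see §3),
$$\tfrac i{2\pi}\overrightarrow\Omega_s=\tfrac1{2\pi}\,d\chi(|a|^2/s)\wedge d\arg a .$$
Let $a=\exp((-1+iy)/x^2)$ for $x>0$, and $a=0$ otherwise. The form above is
$$\tfrac1{2\pi}x^{-2}\,\partial_x\big[\chi(e^{-2/x^2}/s)\big]\,dx\wedge dy .$$
It is nonnegative, and its integral over $(0,1)^2$ tends to infinity. So (1) is false for general smooth maps. In particular, the assertion of [MP] that every bundle map is geometrically atomic is incorrect. For complex line bundles, our condition will say exactly that $\alpha$ has no zero of infinite order.

Next let $n$ be even, and consider the section
$$a(x)=\big(x_1,\dots,x_{n-1},\,e^{-1/x_n^2+i/x_n}\big)\in\mathbf R^{n-1}\times\mathbf C\subset\mathbf C^{n/2+1}.$$
For $x$ in any neighborhood of $0$, the map $(t,x)\mapsto ta(x)$ takes each value in $\mathbf R^{n-1}\times(\mathbf C\setminus0)$ infinitely often. Hence $a$ is not geometrically atomic. But $\{|a|\le\epsilon\}$ lies within $\epsilon$ of a line, so Theorem A applies with $p=n$, and all the characteristic currents exist.

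## 3. The general setting; effective codimension

An *approximation mode* is a smooth function $\chi:[0,\infty]\to[0,1]$ with $\chi'\ge0$, $\chi(0)=0$ and $\chi(\infty)=1$. Put $g(\lambda)=\chi(\lambda)/\lambda$, $t=s^{-1/2}$, $v=t\alpha$ and $\beta=g(v^*v)v^*$. The connections of [HL1] are
$$\overrightarrow D_s=vD_E\beta+D_F(1-v\beta)=D_F-(Dv)\beta,\qquad \overleftarrow D_s=\beta D_Fv+(1-\beta v)D_E .$$

Let $\pi:\mathbf G\to X$ be the bundle of $m$-planes in $E\oplus F$. Write $\Gamma(v)$ for the graph of $v$, and set $\Psi(t,x)=\Psi_t(x)=\Gamma(t\alpha_x)$. The map $\alpha$ is *geometrically atomic* if $\Psi((0,\infty)\times K)$ has finite $(n+1)$-measure for each compact $K$.

In every mode, $\phi(\overrightarrow\Omega_s)=\Psi_t^*\Phi$ for a smooth closed form $\Phi$ on $\mathbf G$, and likewise for $\overleftarrow\Omega_s$. For $\chi=\lambda/(1+\lambda)$ this is in [HL1]. In general, let $\Pi$ be the orthogonal projection onto the tautological bundle $U$, and define
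$$f(z)=\frac{\chi(\lambda)-\lambda/(1+\lambda)}{z(1-z)},\qquad z=\frac1{1+\lambda}.$$
Then $f$ is smooth on $[0,1]$, so
$$\Pi-\Pi\,\iota_E\,f(\mathrm{pr}_E\Pi\iota_E)\,\mathrm{pr}_E(1-\Pi)$$
is a smooth projection onto $U$. At $\Gamma(v)$ its $E$-component is $(1-\beta v,\ \beta)$. Through this splitting, $D_E\oplus D_F$ induces connections on $U$ and $(E\oplus F)/U$ which pull back to $\overleftarrow D_s$ and $\overrightarrow D_s$.

We use the transgression along the flow, as in [HL2, HL3]. For closed $\Phi$,
$$\Psi_0^*\Phi-\Psi_t^*\Phi=dT_t,\qquad T_t=-\int_0^t\iota_{\partial_t}\Psi^*\Phi\;dt.\tag2$$

Put $\mu=\min(m,m')$. Then $c_k=(m-k)(m'-k)$ in the real case, and twice this in the complex case. Let $\rho_k(v)$ be the operator norm distance from $v$ to the maps of rank $\le k$. It is the $(k+1)$st singular value of $v$, and $\rho_\mu=0$. The Hausdorff content $\mathcal H^j_\infty(A)$ is the infimum of $\sum r_i^j$ over covers of $A$ by balls of radii $r_i$.

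**Definition A.** For an integer $e\le n$, we write $\operatorname{ec}_k(\alpha)\ge e$ at $x_0$ if there are a compact neighborhood $K$ of $x_0$ and constants $C,\delta>0$ such that
$$\mathcal H_\infty^{\,n-e+1}\{x\in K:\rho_k(\alpha_x)\le\epsilon\}\le C\epsilon^\delta\qquad\text{for all }\epsilon>0.$$

This does not depend on the metrics. It weakens as $e$ decreases and is automatic for $e\le0$. It implies $\mathcal H^{n-e+1}(\Sigma_k\cap K)=0$.

**Definition B.** Let $2\le p\le n+1$. The following conditions are required at every point and for every $k<\mu$:
$$(\mathrm C_p)\quad \operatorname{ec}_k(\alpha)\ge\min(c_k,p)-1,\qquad\qquad(\mathrm R)\quad \operatorname{ec}_k(\alpha)\ge\min(c_k,n).$$

Thus $(\mathrm R)\Rightarrow(\mathrm C_{n+1})\Rightarrow\dots\Rightarrow(\mathrm C_2)$. Criteria for these conditions are given in §7.

In local orthonormal frames, $\alpha$ is a map $a$ into a space $V$ of matrices. We embed the fibre $G$ of $\mathbf G$ in a Euclidean space by orthogonal projectors. Then $\Gamma:V\to G$ is semialgebraic and Lipschitz.

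## 4. A volume estimate

A set has *bounded complexity* if it belongs to a fixed semialgebraic family. Such sets have boundedly many components, and their projections have bounded complexity [BCR]. A *dyadic* number is an integer power of $2$.

We need two facts about a random linear subspace $P\subset\mathbf R^q$, taken with the invariant probability measure. If $P$ has codimension $e$, then
$$\int^*\mathcal H^j_\infty\big((A\setminus B(z,\varrho))\cap(z+P)\big)\,dP\le C\varrho^{-e}\,\mathcal H^{j+e}_\infty(A).\tag3$$
Indeed, a ball of radius $r$ containing a point outside $B(z,\varrho)$ meets $z+P$ with probability at most $C(r/\varrho)^e$. Next, if $\omega$ is an $l$-covector and $\mathcal P$ is a set of $l$-planes of measure $\ge\frac12$, then
$$|\omega|\le C\int_{\mathcal P}\big|\omega|_P\big|\,dP.\tag4$$
This follows by compactness of the unit sphere, since a nonzero $\omega$ vanishes only on a null set of planes.

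Say that $A$ *crosses scale $r$ at $z$* if it meets every sphere about $z$ with radius in $[r/2,r]$. In that case $\mathcal H^1_\infty(A)\ge r/4$.

**Lemma 1.** *Let $S\subset\mathbf R^q$ be bounded. Suppose that for each $z\in S$ there is a set $A_z\supset S$, with at most $b$ components, which crosses no dyadic scale $r\le r_0$ at $z$. Then $\#S$ is bounded in terms of $q$, $b$, $r_0$ and an upper bound for $\operatorname{diam}S$.*

*Proof.* The distances from $z$ to the points of one component of $A_z$ form an interval. It meets at most two of the dyadic intervals $(r/2,r]$ with $r\le r_0$. So for each $z\in S$, the distances from $z$ to the other points of $S$ meet at most $b'$ dyadic intervals, with $b'$ bounded.

If $S$ has diameter $\Delta>0$, divide it into $C_q$ sets of diameter $\le\Delta/4$. Every point of $S$ is at distance $\ge\Delta/2$ from another. Hence each piece has the same property with $b'-1$. By induction, $\#S\le C_q^{b'}$. ∎

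**Lemma 2.** *Let $Z$ be a Borel subset of a $d$-dimensional submanifold of a fixed ball in $\mathbf R^q$, with $d<q$. For $z\in Z$, let $A_z\supset Z$ belong to a fixed semialgebraic family, with parameters continuous in $z$. Suppose that*
$$\mathcal H^{d+1}_\infty(A_z\cap B(z,r))\le C_0r^{d+2}\qquad(r\le r_1).$$
*Then $\mathcal H^d(Z)$ is bounded in terms of the ball, the family, $C_0$ and $r_1$.*

*Proof.* Let $P$ have codimension $d$. By (3), the set $A_z\cap(z+P)$ crosses a small scale $r$ at $z$ with probability at most $Cr^{-1}r^{-d}r^{d+2}=Cr$. Call $P$ *good for $z$* if no dyadic scale $r\le r_0$ is crossed. This is a Borel condition on $(z,P)$. For small $r_0$, at least half of all $P$ are good for each $z$.

Let $Z_P$ be the set of $z$ for which $P$ is good. By Lemma 1, the orthogonal projection $Z_P\to P^\perp$ has fibres of bounded cardinality. By the area formula, its Jacobian has bounded integral over $Z_P$. Now integrate in $P$ and apply (4) to the unit covector dual to $T_zZ$. ∎

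**Proposition 3.** *Let $B$ be the closed unit ball of $\mathbf R^l$, $l\ge1$, and let $a:B\to V$ be smooth. Either let $I=(0,\infty)$ and $d=l+1$, or let $I$ consist of one positive number and $d=l$. Put $j_k=\max(d+1-c_k,1)$, and suppose that*
$$\mathcal H^{j_k}_\infty\{\rho_k(a)\le\epsilon\}\le C_0\epsilon^\delta\qquad(k<\mu,\ \epsilon>0).$$
*Then $Z=\{(x,\Gamma(ta(x))):|x|<1,\ t\in I\}$ satisfies $\mathcal H^d(Z)\le C$. The constant depends only on the dimensions, $C_0$, $\delta$ and bounds for finitely many derivatives of $a$.*

*Proof.* Assume $\delta\le1$. Let $k_0$ be the largest $k$ with $c_k>d$, and put $\rho_*=\rho_{k_0}$. If there is no such $k$, put $k_0=-1$ and $\rho_*\equiv1$.

*Step 1. There is $\gamma>0$ such that, for $\epsilon\le1$, the set*
$$Y_\epsilon=\{(x,\Gamma(tv)):x\in B,\ t\in I,\ |v-a(x)|\le\epsilon,\ \rho_*(v)\ge\epsilon^\gamma\}$$
*satisfies $\mathcal H^{d+1}_\infty(Y_\epsilon)\le C\epsilon^\gamma$.*

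Set
$$\lambda=\frac1{4d},\qquad\kappa=\frac{\lambda\delta}{2(d+1)},\qquad\gamma=\kappa^{\mu+1},\qquad\epsilon_k=\epsilon^{\kappa^{\mu-k}}.$$
Sort the triples $(x,t,v)$ by the least $k>k_0$ with $\rho_k(v)\le\epsilon_k$. Fix this $k$, and put $\eta=\epsilon_k$ and $\theta=\eta^\lambda$. Then $x$ lies in $S=\{\rho_k(a)\le2\eta\}$, and the $k$ largest singular values of $v$ are at least $\eta^\kappa$.

Suppose first that $t\le1/\theta$. Then $\Gamma(tv)$ is within $C\eta^{1/2}$ of $\Gamma(ta(x))$. Use a net of spacing $\theta\eta^{1/2}$ in $x$, and of spacing $\eta^{1/2}$ in $t$ if $t$ varies. This covers the points in question by $C(\theta\eta^{1/2})^{-d}$ balls of radius $C\eta^{1/2}$. Their contribution to the content is at most $C\eta^{1/4}$.

For $t>1/\theta$ we need a cover of $S$ by balls with
$$r_i\ge\theta,\qquad\sum r_i^{j_k}\le C\theta^\delta.\tag5$$
If $j_k>l$, which includes the case $k=\mu$, cover all of $B$ by $\theta$-balls. Otherwise, note that the $\theta$-neighborhood of $S$ in $B$ lies in $\{\rho_k(a)\le C\theta\}$. So it has a cover satisfying the second inequality in (5). Keep the balls of radius $\ge\theta$ and double them. If $x\in S$ is still uncovered, then $B(x,\theta)\cap B$ was covered by balls of radius $<\theta$. By comparison of volumes, these contribute at least $c\theta^{j_k}$ to the sum. Hence a maximal $6\theta$-separated set of such $x$ has at most $C\theta^{\delta-j_k}$ points. This gives (5).

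For $w$ of rank $k$ put
$$G(w)=\{U\in G:\ 0\oplus\operatorname{Im}w\subset U\subset\ker w\oplus F\}.\tag6$$
These are mutually congruent Grassmannians of dimension $c_k$. Let $w$ be obtained from $v$ by keeping its $k$ largest singular values. The singular value decomposition shows that $\Gamma(tv)$ is within $C\theta\eta^{-\kappa}$ of $G(w)$.

Over the $i$th ball of (5), the matrices $w$ differ by at most $Cr_i$. Their kernels and images, and hence the sets $G(w)$, differ by at most $Cr_i\eta^{-\kappa}$. The points over that ball are therefore covered by $Cr_i^{-c_k}$ balls of radius $Cr_i\eta^{-\kappa}$. Since $j_k=d+1-c_k$, the total contribution is at most
$$C\eta^{-\kappa(d+1)}\theta^\delta=C\eta^{\lambda\delta/2}\le C\epsilon^\gamma .$$

*Step 2. There are a bounded integer $N$ and boundedly many points $x_i\in B$ such that*
$$\rho_*(a(x))\ge\min_i|x-x_i|^N\qquad(x\in B).\tag7$$

This is trivial if $k_0=-1$. Otherwise take $N=\lceil2/\delta\rceil$, fix $\nu>0$, and put $f=\max(\rho_*(a),\nu)$. Choose $x_1,x_2,\dots$ successively, with $x_i$ minimizing $f$ on the compact set
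$$\{x\in B:f(x)\le|x-x_{i'}|^N\text{ for all }i'<i\},$$
for as long as this set is nonempty. The points are distinct, and $f(x_{i'})\le f(x_i)\le|x_i-x_{i'}|^N$ for $i'<i$.

Let $J_i$ be the Taylor polynomial of $a$ at $x_i$ of degree $N-1$. For each $i$, all the chosen points lie in
$$A_i=\{x_i\}\cup\{x\in B:\rho_*(J_i(x))\le C|x-x_i|^N\}.$$
This set has bounded complexity. Since $j_{k_0}=1$, the hypothesis gives $\mathcal H^1_\infty(A_i\cap B(x_i,r))\le Cr^2$. So $A_i$ crosses no small scale at $x_i$. By Lemma 1, the process stops after a number of steps bounded independently of $\nu$. At that stage (7) holds with $f$ on the left. Let $\nu\to0$ along a sequence for which the points converge.

*Step 3.* When $t$ varies, discard the part of $Z$ over $\{a=0\}$, which is $\mathcal H^d$-null. What remains is a $d$-manifold. Up to a null set it is the union of the sets $Z_i$ on which $x\ne x_i$ and $\rho_*(a(x))\ge|x-x_i|^N$.

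Choose an integer $D$ with $D\gamma\ge N+d+3$. Let $J_x$ now be the Taylor polynomial at $x$ of degree $D-1$, so that $|a(x')-J_x(x')|\le M|x'-x|^D$. For $z\in Z_i$ lying over $x$, let $A_z$ consist of all $(x',\Gamma(tv))$ with $x'\in B\setminus\{x_i\}$, $t\in I$ and
$$|v-J_x(x')|\le M|x'-x|^D,\qquad|v-J_{x_i}(x')|\le M|x'-x_i|^D,\qquad\rho_*(v)\ge|x'-x_i|^N.$$
These sets contain $Z_i$ and belong to a fixed semialgebraic family.

For dyadic $\varrho\le2$, consider the part of $A_z\cap B(z,r)$ on which $\varrho/2<|x'-x_i|\le\varrho$. For small $r$ it lies in $Y_\epsilon$ with $\epsilon=2M\min(r,\varrho)^D$. Summing Step 1 over $\varrho$ gives
$$\mathcal H^{d+1}_\infty(A_z\cap B(z,r))\le Cr^{D\gamma}\log(1/r)\le Cr^{d+2}.$$
Lemma 2 now bounds $\mathcal H^d(Z_i)$. ∎

## 5. Existence of the characteristic currents

**Theorem A.** *Suppose $\alpha$ satisfies $(\mathrm C_p)$. Then for every smooth $p$-form $\Phi$ on $\mathbf G$,*
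$$\int_0^\infty|\iota_{\partial_t}\Psi^*\Phi|\,dt\ \in\ L^1_{\rm loc}(X).$$
*Consequently, for all connections, all modes and all $\phi$ with $2\deg\phi\le p$, the forms $T_t$ converge in $L^1_{\rm loc}$, the limit $\lim_{s\to0}\phi(\overrightarrow\Omega_s)$ exists as a current, and (1) holds. The same is true for $\overleftarrow D_s$ on $E$. If $p=n+1$, then $\alpha$ is geometrically atomic.*

*Proof.* Choose coordinates in which the estimates of $(\mathrm C_p)$ hold on the closed ball $B_2$ of radius $2$. Put $l=p-1$, $e=n-l$ and $j_k=\max(p+1-c_k,1)$. The hypothesis says that $S_{k,\epsilon}=B_2\cap\{\rho_k(a)\le\epsilon\}$ satisfies $\mathcal H_\infty^{j_k+e}(S_{k,\epsilon})\le C\epsilon^\delta$. If $p=n+1$, Proposition 3 gives the finite volume, and with it the integrability.

Otherwise put $\delta'=\delta/(2e+2)$. Call an affine $l$-plane $L$ *good* if
$$\mathcal H^{j_k}_\infty(L\cap S_{k,\epsilon})\le C_1\epsilon^{\delta'}\qquad\text{for all $k<\mu$ and all dyadic }\epsilon\le1.$$
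This is a Borel condition, because the left side is upper semicontinuous in $L$. Apply (3) with $\varrho=\epsilon^{2\delta'}$, and add $\varrho^{j_k}$ for the omitted ball. The mean of the left side over the planes through any given point is then at most $C\epsilon^{2\delta'}$. By Markov's inequality, summed over $k$ and $\epsilon$, at least half of these planes are good if $C_1$ is large.

Put $\omega_t=\iota_{\partial_t}\Psi^*\Phi$. Its restriction to $L$ is bounded by a constant times the Jacobian of $\Psi$ on $(0,\infty)\times L$. It vanishes where $a=0$, and elsewhere $\Psi$ is injective. The set $L\cap B_1$ lies in a unit ball of $L$ contained in $B_2$. So Proposition 3 gives
$$\int_{L\cap B_1}\int_0^\infty\big|\omega_t|_L\big|\,dt\le C$$
uniformly over good $L$. By (4) and Fubini's theorem, $\int_{B_1}\int_0^\infty|\omega_t|\,dt\,dx<\infty$.

Since $(\mathrm C_p)$ implies the conditions of lower index, the remaining assertions follow from (2). ∎

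Quillen's superconnection character forms also extend smoothly to $\mathbf G$ [Q2]. Theorem A, and Theorem B below, therefore apply to them.

## 6. Rectifiable residue formulas

The maps of rank exactly $k$ form a submanifold of $\operatorname{Hom}(E,F)$. Integrating a $p$-form $\Phi$ over the Grassmannians (6) gives a smooth form of degree $p-c_k$ on this submanifold. Let $\operatorname{Res}_{\Phi,k}$ be its pull back by $\alpha$ along $\Sigma_k^\circ=\Sigma_k\setminus\Sigma_{k-1}$. In the real case we integrate over the dense cell $\operatorname{Hom}(\ker,\operatorname{coker})$. Both the residue and the current $[\Sigma_k^\circ]$ below are then twisted by the orientation of this cell, and their product is untwisted.

**Theorem B.** *Suppose $\alpha$ satisfies $(\mathrm R)$. For each $k\le\mu$ with $c_k\le n$ there is an integer multiplicity rectifiable current $[\Sigma_k^\circ]$ of codimension $c_k$. It is carried by $\Sigma_k^\circ$, has locally finite mass in $X$, and depends only on $\alpha$. For every closed $p$-form $\Phi$ on $\mathbf G$,*
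$$\Psi_0^*\Phi=\sum_{c_k\le p}\operatorname{Res}_{\Phi,k}[\Sigma^\circ_k]+\sum_x\lambda_x\delta_x+dT,\qquad T\in L^1_{\rm loc}.$$
*The two sums together equal $\lim_{t\to\infty}\Psi_t^*\Phi$. The point masses occur only if $p=n$, and lie on the discrete set $\bigcup_{c_k>n}\Sigma_k$.*

For a characteristic form of $F$, the left side is $\phi(\Omega_F)$ and the term $k=\mu$ is the $L^1_{\rm loc}$-form $\phi(\overrightarrow\Omega_0)$ of [HL1]. For transversal maps this is the local MacPherson formula of [HL2].

*Proof.* By Theorem A and Stokes' theorem, the cycles $(\Psi_t)_*[X]$ converge to a cycle $R$. Proposition 3 with $I=\{t\}$ and $l=n$ bounds their masses locally, uniformly in $t$. By the closure theorem [F, 4.2.16], $R$ is locally rectifiable. We have
$$\lim\int\Psi_t^*\Phi\wedge\psi=R(\Phi\wedge\pi^*\psi)$$
for each test form $\psi$. If $t_i\to\infty$ and $v_i\to v$, every limit of $\Gamma(t_iv_i)$ lies in $G(v)$. So the support of $R$ over $x$ lies in $G(\alpha_x)$. Let $R_k$ be the part of $R$ over $\Sigma_k^\circ$.

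If $c_k>n$, then $\Sigma_k$ is discrete by (7). A rectifiable current in a fibre annihilates $\Phi\wedge\pi^*\psi$ unless $\psi$ is a function. This gives the point masses.

Let $c=c_k\le n$. On a neighborhood $O$ of a point of $\Sigma_k^\circ$, choose frames in which $\alpha=\mathrm{Id}_k\oplus b$, where $b:O\to V'$ and $\dim_{\mathbf R}V'=c$. Put $W=b^{-1}(0)=\Sigma_k\cap O$. In the affine chart of $G$ centered at $\lim_t\Gamma(t\,\mathrm{Id}_k\oplus0)$, the plane $\Gamma(t\alpha)$ has coordinates $t^{-1}\mathrm{Id}_k\oplus tb$. In this chart, therefore, $R$ is the limit $R'$ of the graphs of $tb$ in $O\times V'$. It is supported in $W\times V'$.

Here $V'$ is the dense cell of $G'=G(\mathrm{Id}_k\oplus0)$. Since $\mathcal H^{n-c+1}(W)=0$,
$$\mathcal H^n(W\times(G'\setminus V'))=0,\qquad\mathcal H^{n+1}(W\times V')=0 .$$
The first equation gives $R_k=R'$ over $O$. By the second, the rectifiable current swept out by translating $R'$ along any segment in $V'$ is zero. Taking its boundary shows that $R'$ is translation invariant. Differentiating in the length of the segment shows that $R'(\iota_w\omega)=0$ for all $w\in V'$ and all test forms $\omega$.

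Hence $R'=[V']\times\Delta$. The current $\Delta$ is a slice of $R'$, so it is locally rectifiable [F, 4.3]. As $R_k$ is intrinsic, the local currents $\Delta$ patch together to define $[\Sigma_k^\circ]$. The fibres $G(\alpha_x)$ all have the same volume. So the coarea formula bounds the mass of $[\Sigma_k^\circ]$ in a compact subset of $X$ by a constant times that of $R_k$ over it.

Finally, $\alpha$ and $\mathrm{Id}_k\oplus0$ agree to first order along almost every tangent plane of $\Delta$. Integration over $V'$ thus gives $R_k(\Phi\wedge\pi^*\psi)=[\Sigma_k^\circ](\operatorname{Res}_{\Phi,k}\wedge\psi)$. Now use (2). ∎

## 7. Criteria; infinite codimension

A failure of Definition A can always be turned into an actual excess of dimension.

**Lemma 4.** *Suppose $\operatorname{ec}_k(\alpha)\ge e$ fails at $x_0$, and put $j=n-e+1$. For each $r$ there are perturbations of $\alpha$, arbitrarily small in $C^r$ and supported in closed balls arbitrarily near $x_0$ but not containing it, after which the rank is exactly $k$ along a $j$-dimensional submanifold of the ball.*

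*Proof.* We use a form of the Vitushkin–Ivanov bound (cf. [YC]). A bounded set $A\subset\mathbf R^n$ of bounded complexity can be covered by
$$C\sum_I\eta^{-|I|}\operatorname{vol}(\pi_IA)\tag8$$
cubes of side $\eta$, where $\pi_I$ runs over the coordinate projections. To see this, take a grid cube meeting $A$ and a face of least dimension meeting $A$. That face contains a whole component of the intersection of $A$ with its affine span. So the number of cubes is at most a constant times the number of grid flats meeting $A$. Averaging over translates of the grid gives (8).

For $A$ in a fixed ball, (8) implies
$$\max_{|I|=j}\operatorname{vol}(\pi_IA)\ge c\,\mathcal H^j_\infty(A)^n.\tag9$$
It also shows that the $\eta$-neighborhood of a nowhere dense such $A$ has volume $O(\eta)$.

Put $N=n(n+1)$ and $D=Nr+1$, and fix a small closed ball $K$ about $x_0$. There are arbitrarily small $\epsilon$ for which $S=K\cap\{\rho_k(a)\le\epsilon^D\}$ has $\mathcal H^j_\infty(S)>4\epsilon$. Remove $B(x_0,3\epsilon)$ and cover the rest of $S$ by $C\epsilon^{-n}$ balls of radius $\epsilon$ centered in it. One of them, $B'$, satisfies $\mathcal H^j_\infty(S\cap B')\ge c\epsilon^{n+1}$.

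Let $J$ be the Taylor polynomial of $a$ of degree $D-1$ at the center of $B'$. For a large constant $M$, the set
$$\{(x,w)\in B'\times V:\ |w|\le M,\ \operatorname{rank}(J(x)+\epsilon^Dw)=k\}$$
has bounded complexity, and its projection to $B'$ contains $S\cap B'$. By (9) we can split the coordinates as $x=(u,y)$, with $y\in\mathbf R^j$, so that its projection $\Omega$ to $y$-space has volume $\ge c\epsilon^N$. Choose a semialgebraic section $(u(y),y,w(y))$ over $\Omega$. It is smooth off a nowhere dense set, and all these objects have bounded complexity [BCR].

A function $f$ of bounded complexity has boundedly many intervals of monotonicity on each line. Hence $\int_{\{|f|\le\Lambda\}}|\partial_if|\le C\Lambda$. By Markov's inequality and induction, $|\partial^\nu w|\le M\theta^{-|\nu|}$ for all $|\nu|\le r$ outside a set of volume $C\theta$. The part of $\Omega$ where the section is smooth and these bounds hold has bounded complexity. So the $\theta$-neighborhood of its boundary has volume $O(\theta)$. For $\theta=c'\epsilon^N$ with $c'$ small, this part therefore contains a ball $B(y_1,\theta)$.

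Let $\zeta$ be a standard cutoff for the $\theta$-ball about $(u(y_1),y_1)$. Add to $a$ the term
$$\zeta\cdot\big(J-a+\epsilon^Dw(y)\big).$$
Its $C^r$-norm is at most $C\epsilon^D\theta^{-r}\le C\epsilon$. The new map has rank $k$ along $\{u=u(y)\}$ near the center. ∎

**Theorem C.** *Let $x_0\in\Sigma_k$ and $1\le e\le n$. Either of the following implies $\operatorname{ec}_k(\alpha)\ge e$ at $x_0$.*

(a) *Near $x_0$ one has $\rho_k(\alpha)\ge c\operatorname{dist}(\cdot,\Sigma_k)^N$, and $\Sigma_k$ has upper Minkowski dimension less than $n-e+1$.*

(b) *The Taylor series at $x_0$ of the real and imaginary parts of the $(k+1)$-minors of $\alpha$ generate an ideal of height $\ge e$ in $\mathbf R[[x]]$.*

*Furthermore, $(\mathrm R)$ fails only in infinite codimension. For every $r$ there is a closed semialgebraic set of $r$-jets of maps $\mathbf R^n\to V$, of codimension $>r$, such that $(\mathrm R)$ holds wherever the jet of $\alpha$ avoids it. In particular, every member of a generic family with any finite number of parameters satisfies $(\mathrm R)$.*

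*Proof.* Under (a), the set $\{\rho_k(\alpha)\le\epsilon\}$ lies within $C\epsilon^{1/N}$ of $\Sigma_k$, and the estimate is immediate.

Under (b), choose linear forms $q_1,\dots,q_{n-e}$ such that the ideal and the $q_i-q_i(x_0)$ generate an ideal of finite codimension $\nu$. For $(\alpha',x')$ near $(\alpha,x_0)$, consider the algebra of $\nu$-jets of functions at $x'$. By semicontinuity, its quotient by the minors of $\alpha'$ and the $q_i-q_i(x')$ has dimension $\le\nu$. If the conclusion failed, Lemma 4 would give such an $\alpha'$ whose minors vanish on an $(n-e+1)$-manifold near $x_0$. By the rank theorem, this manifold contains an arc on which all the $q_i$ are constant. At a point of the arc the quotient maps onto $\mathbf R[t]/(t^{\nu+1})$, a contradiction.

For the last assertion put $j=\max(n+1-c_k,1)$ and $Q=\binom{r+j}{j}$. Suppose a map has rank $k$ along a $j$-dimensional graph $u=u(y)$. The Schur complement of an invertible $k\times k$ block then vanishes on the graph. For a fixed $r$-jet of $u(y)$, this imposes $c_kQ$ independent conditions on the $r$-jet of the map. The jet of $u(y)$ has at most $(n-j)Q\le(c_k-1)Q$ parameters. So all such jets lie in a semialgebraic set of codimension $\ge Q>r$.

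Take the closure of this set and the union over $k$. Avoiding the result is an open condition, so Lemma 4 shows that it implies $(\mathrm R)$. The statement about families follows from Thom's transversality theorem. ∎

For a section of real rank $c$, condition (a) with $e=c$ is the atomicity criterion of Harvey and Semmes [HS]. The proof of Theorem B shows that the divisor then has locally finite mass. Theorem A needs only $e=c-1$. The use of formal ideals and of infinite codimension goes back to Tougeron [T].

For complex bundles, (b) shows that $(\mathrm C_2)$ holds when $\Lambda^\mu\alpha$ has no zero of infinite order. Conversely, at such a zero the set $\{\rho_{\mu-1}(\alpha)\le\epsilon\}$ contains a ball of radius $\epsilon^{1/D}$ for every $D$ and all small $\epsilon$, so $(\mathrm C_2)$ fails. For line bundles all the conditions $(\mathrm C_p)$ coincide, which proves the claim made in §2.

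## 8. Sharpness

**Theorem D.** *Fix the metrics and connections, and suppose $(\mathrm C_p)$ fails at $x_0$. There are maps $\alpha'$ arbitrarily $C^\infty$-close to $\alpha$, equal to $\alpha$ outside any given neighborhood of $x_0$ and with the same Taylor series at $x_0$, for which the following holds.*

(a) *If $p=n+1$, then $\alpha'$ is not geometrically atomic on any neighborhood of $x_0$.*

(b) *If the bundles are complex and $p\le n$ is even, then for some $h\le p/2$ and some mode, $(\operatorname{tr}\overrightarrow\Omega_s)^h$ has no limit as a current on any neighborhood of $x_0$. The mode can be taken arbitrarily close to $\lambda/(1+\lambda)$.*

*Proof.* Let $k$ be the largest index for which $(\mathrm C_p)$ fails at $x_0$, and put $j=n+2-\min(c_k,p)$. By Lemma 4 there are disjoint closed balls $B_i\to x_0$, not containing $x_0$, and a perturbation in each which produces rank $k$ along a $j$-manifold. We shall perturb further inside each $B_i$. If the total change in $B_i$ has $C^{i+i_0}$-norm at most $2^{-i-i_0}$, then the sum is smooth, flat at $x_0$, and small for large $i_0$. So we work in one ball, and write $\alpha$ for the map obtained so far.

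*The local model.* Take coordinates $(u,y)\in\mathbf R^{n-j}\times\mathbf R^j$ in which the rank is $k$ along a small disc $\Delta=\{u=0\}$. For $(x,v)$ near $(0,\alpha_0)$, the $k$ large singular values of $v$ are separated from the rest. So there are orthonormal frames, smooth in $(x,v)$, in which $v=A\oplus b(x,v)$. Here $A$ is an invertible $k\times k$ matrix, $b\in V'$, and $\dim_{\mathbf R}V'=c_k\ge n-j+2$.

Let $L_y$ be the $u$-derivative of $b(x,\alpha_x)$ at $(0,y)$. By adding a small cut-off term linear in $u$, we can place $L_0$ in any prescribed dense set of injective maps.

Given $f:\Delta\to V'$, let $\tilde f$ be a bundle map supported in the ball and equal to $0\oplus f$ along $\Delta$. Put $\alpha^\eta=\alpha+\eta\tilde f$ and $u=\eta u'$. As $\eta\to0$,
$$\eta^{-1}b(x,\alpha^\eta_x)\longrightarrow L_yu'+f(y)\tag{10}$$
smoothly on compact sets. Also $|b(x,\alpha_x^\eta)|\ge c|u|-C_f\eta$ on a fixed neighborhood of $0$. We choose $f$ first and $\eta$ afterwards, so the perturbation is as small as we please.

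*Proof of* (a). Take $e_1,e_2\in V'$ independent modulo $\operatorname{Im}L_0$, and put $f=e_1\cos Ny_1+e_2\sin Ny_1$. Let $t=\sigma/\eta$, with $1\le\sigma\le2$ and $|u'|\le1$. By (10), the map $\Psi$ converges smoothly to
$$(\sigma,u',y)\longmapsto\operatorname{Im}\alpha_{(0,y)}\oplus\Gamma\big(\sigma(L_yu'+f(y))\big).$$
The vectors $f$ and $\partial_1f/N$ are independent modulo $\operatorname{Im}L_y$ for small $y$. So the Jacobian of this map is at least $cN$ for large $N$. We can therefore make the volume over each $B_i$ at least $1$, which proves (a).

*Proof of* (b). Put $2h=\min(c_k,p)$ and $r=\mu-k$. Then $h\ge r$. This is clear if $2h=c_k$ or $r=1$. Otherwise the maximality of $k$ forces $p>c_{k+1}\ge2(r-1)^2$, and again $h\ge r$.

On the total space of $\operatorname{Hom}(E,F)$ put $\vartheta_g=\operatorname{tr}(g(v^*v)v^*Dv)$. In the mode $\chi=\lambda g$,
$$\operatorname{tr}\overrightarrow\Omega_s=\operatorname{tr}\Omega_F-(t\alpha)^*d\vartheta_g .$$
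Choose $g_1,\dots,g_h\in C_c^\infty(0,\infty)$ as follows. For $i\le r$, let $g_i$ be supported in $(i-\frac12,i+\frac12)$ and equal to $\lambda-i$ near $i$. For $i>r$, let $g_i=1$ on $[\frac12,r+1]$. Set
$$\Phi=d\vartheta_{g_1}\wedge\dots\wedge d\vartheta_{g_h}.$$
For small $\xi\in\mathbf R^h$, the function $\lambda/(1+\lambda)+\sum\xi_i\lambda g_i$ is a mode. Taking the mixed difference in $\xi_1,\dots,\xi_h$ expresses $(t\alpha)^*\Phi$ as a fixed linear combination of the forms $(\operatorname{tr}\overrightarrow\Omega_s)^h$ for $2^h$ modes. So it suffices to make $(t\alpha')^*\Phi$ diverge.

Let $\Phi_0$ be the corresponding form on $V'$, with $Dw=dw$. On its support, $w^*w$ has an eigenvalue in each $\operatorname{supp}g_i$, $i\le r$. Since $w$ has rank at most $r$, the support is compact. At a point where the nonzero eigenvalues are $\lambda_i=i$,
$$\Phi_0=\bigwedge_{i\le r}(\bar\partial\lambda_i\wedge\partial\lambda_i)\wedge\big(\bar\partial\partial\operatorname{tr}w^*w\big)^{h-r}\ne0,$$
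because the $\partial\lambda_i$ are independent and $h\le\dim_{\mathbf C}V'$.

For an injective linear map $L:\mathbf R^{2h-2}\to V'$, define a $2$-form on $V'$ by
$$\nu_L(w)=\int(\iota_L\Phi_0)(Lu'+w)\,du',$$
where $\iota_L$ is contraction with the columns of $L$. We claim that $\nu_L\not\equiv0$ for a dense set of $L$. If $\nu_L\equiv0$, the Fourier transform satisfies $\iota_L\widehat\Phi_0(\xi)=0$ for all $\xi\perp\operatorname{Im}L$. Suppose this holds for an open set of $L$. Then for $\xi$ in an open set it holds for an open set of $L$ with image in $\xi^\perp$, and hence for all such $L$. Every $2h$-plane contains a $(2h-2)$-plane orthogonal to $\xi$, so $\widehat\Phi_0(\xi)=0$. As $\widehat\Phi_0$ is entire, this contradicts $\Phi_0\ne0$. We may thus assume that $\nu_{L_0}(w_0)(e_1,e_2)\ne0$ for some $w_0,e_1,e_2\in V'$.

For small $\eta$ the block $A$ contributes nothing to $(\alpha^\eta/\eta)^*\vartheta_{g_i}$. With $w=b/\eta$, this form equals
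$$\operatorname{tr}\big(g_i(w^*w)w^*(dw+\omega'w-w\omega)\big),$$
where $\omega$ and $\omega'$ are blocks of the connection forms. After the substitution $u=\eta u'$, these blocks converge to forms on $\Delta$ that do not depend on $f$. With these limits, the same expressions define a closed form $\Phi_\Delta$ on $\Delta\times V'$. It has compact support in $V'$ and restricts to $\Phi_0$ on each fibre.

Pull $\Phi_\Delta$ back by $(u',y,w)\mapsto(y,L_yu'+w)$ and integrate over $u'$. The result is a closed $2$-form on $\Delta\times V'$, which we write as $d\Xi$. It restricts to $\nu_{L_0}$ over $y=0$. Let $\psi=\psi_0\,dy_3\wedge\dots\wedge dy_j$ be a test form supported near $0$, and put $\hat f(y)=(y,f(y))$. By (10) and the compactness of the support,
$$\lim_{\eta\to0}\int(\alpha^\eta/\eta)^*\Phi\wedge\psi=\pm\int_\Delta\hat f^*\Xi\wedge d\psi.\tag{11}$$

Take $f=w_0+y_1(e_1\cos Ny_2+e_2\sin Ny_2)$. Averaging in the fast variable, $N^{-1}$ times the right side of (11) tends, as $N\to\infty$, to
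$$\pm\frac1{2\pi}\int_\Delta\Theta\;\frac{\partial\psi_0}{\partial y_1}\,dy .$$
Here $\Theta(y)$ is the integral of $\Xi$ over the circle $w_0+y_1(e_1\cos\sigma+e_2\sin\sigma)$ in the fibre over $y$. By Stokes' theorem,
$$\Theta(y)=y_1^2\big(\pi\,\nu_{L_0}(w_0)(e_1,e_2)+O(|y|)\big).$$
So $\Theta$ is not constant in $y_1$, and we can fix $\psi$ to make the last integral nonzero. Then (11) is arbitrarily large for large $N$.

In this way we obtain nonzero test forms $\psi_i$ supported in $B_i$, and numbers $t_i\to\infty$, with
$$\Big|\int(t_i\alpha')^*\Phi\wedge\psi_i\Big|\ge i\,\|\psi_i\|_{C^i}.$$
By the Banach–Steinhaus theorem, $(t_i\alpha')^*\Phi$ converges on no neighborhood of $x_0$. ∎

**Corollary.** *Let $E$ and $F$ be complex, let $p$ be even with $2\le p\le n$, and let $\mathcal U$ be a $C^\infty$-open set of bundle maps. The following are equivalent.*

1. *Every $\alpha\in\mathcal U$ has all its characteristic currents of degree $\le p$, in all modes.*
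2. *Every $\alpha\in\mathcal U$ satisfies $(\mathrm C_p)$.*
3. *For no $\alpha\in\mathcal U$ and $k<\mu$ does $\Sigma_k(\alpha)$ contain a nonempty submanifold of codimension $\min(c_k,p)-2$.*

*For $p=n+1$ and real or complex bundles, conditions 2 and 3 are each equivalent to the geometric atomicity of every $\alpha\in\mathcal U$.*

*Proof.* Theorems A and D give the equivalence of 2 with 1, and with geometric atomicity when $p=n+1$. Condition 2 implies 3 by the remark after Definition A. Condition 3 implies 2 by Lemma 4. ∎

## References

[BCR] J. Bochnak, M. Coste, and M.-F. Roy, *Real algebraic geometry*, Springer, 1998.

[C] D. Cibotaru, *Vertical flows and a general currential homotopy formula*, arXiv:1405.0952.

[CGL] D. Cibotaru, V. Grandjean, and H. B. Lawson, Jr., *Double transgressions and Bott–Chern duality*, arXiv:2003.14326.

[F] H. Federer, *Geometric measure theory*, Springer, 1969.

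[HHHN] R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and N. Nadirashvili, *Critical sets of solutions to elliptic equations*, J. Differential Geom. **51** (1999), 359–373.

[HL1] F. R. Harvey and H. B. Lawson, Jr., *A theory of characteristic currents associated with a singular connection*, Bull. Amer. Math. Soc. **31** (1994), 54–63; Astérisque **213** (1993).

[HL2] ———, *Singularities and Chern–Weil theory, I: The local MacPherson formula*, Asian J. Math. **4** (2000), 71–95.

[HL3] ———, *Singularities and Chern–Weil theory, II: Geometric atomicity*, Duke Math. J. **119** (2003), 119–158.

[HS] F. R. Harvey and S. Semmes, *Zero divisors of atomic functions*, Ann. of Math. (2) **135** (1992), 567–600.

[MP] V. Marenich and K. Packalen, *On singular connections and geometrically atomic maps*, arXiv:math/0301315.

[Q1] D. Quillen, *Superconnections and the Chern character*, Topology **24** (1985), 89–95.

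[Q2] ———, *Superconnection character forms and the Cayley transform*, Topology **27** (1988), 211–238.

[T] J.-C. Tougeron, *Idéaux de fonctions différentiables*, Springer, 1972.

[YC] Y. Yomdin and G. Comte, *Tame geometry with application in smooth analysis*, Lecture Notes in Math. 1834, Springer, 2004.
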